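\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
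\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gauss}{\mathsf{Gauss}}
\newcommand{\ari}{\mathrm{arith}}
\newcommand{\geo}{\mathrm{geom}}
\newcommand{\ZB}{\mathbf Z}
\newcommand{\bj}{\boldsymbol j}

\begin{document}
\title[Additive polynomials and total Weil representations]
{Exponential sums, additive polynomials, and total Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katz and Tiep that, in odd characteristic and for coprime $n>m$, the exponential sums attached to $x^{q^n+1}+tx^{q^m+1}$ have geometric monodromy group $\Sp_{2n}(q)$ or $\SU_n(q)$ in a total Weil representation. We also recover the arithmetic monodromy groups, and the monodromy groups of the associated hypergeometric sheaves. A Heisenberg group reduces the problem to the Galois group of one additive polynomial, and the Newton polygon of this polynomial shows that wild inertia at infinity is a full unipotent radical. The classification of finite simple groups is not used.
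\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an odd prime $p$, a power $q=p^f$ with $f\ge1$, and coprime integers $n>m\ge 1$. Let $\psi$ be a nontrivial additive character of $\F_p$. For a finite field $k\supseteq\F_p$, put $\psi_k:=\psi\circ\Tr_{k/\F_p}$ and $\Gauss_k:=\sum_{x\in k}\psi_k(x^2)$, and let $\chi_{2,k}$ be the quadratic character of $k^\times$. Katz and Tiep \cite{KT} studied the local system on $\A^1/\F_p$ with trace function
$$t\in k\mapsto \frac1{\Gauss_k}\sum_{x\in k}\psi_k\bigl(\tfrac12(x^{q^n+1}+tx^{q^m+1})\bigr).$$
They proved that its geometric monodromy group is $\Sp_{2n}(q)$ if $nm$ is even (the \emph{symplectic case}) and $\SU_n(q)$ if $nm$ is odd (the \emph{unitary case}), acting in a total Weil representation. They also found the arithmetic monodromy groups, and treated the hypergeometric sheaves of which the summands are Kummer pullbacks. They assume that $q^n>9$ and, apart from three small pairs $(n,m)$, that $m<n/2$. Their proof starts from the families treated in \cite{KT1,KT2} and passes through families with more parameters. The groups are identified by recognition theorems that rest on the classification of finite simple groups. More general families are treated in \cite{KT3,KT4}.

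The proof given here has two steps, and handles both cases together. The roots of
$$x^{q^{2n}}+t^{q^n}x^{q^{n+m}}+t^{q^{n-m}}x^{q^{n-m}}+x$$
form a symplectic or unitary space $V$. In Theorem \ref{galois} we compute the Galois group of this polynomial. At $t=\infty$ the nonzero roots have three different sizes, which define a flag in $V$. We show that wild inertia is the whole unipotent radical of the stabilizer of this flag, and it follows quickly that the Galois group contains every transvection. In Theorem \ref{compare} we show that the local system is the Weil representation composed with the Galois action on $V$, times an explicit quadratic character. This is Schur's lemma for a Heisenberg group, followed by the evaluation of one Gauss sum.

The main results of \cite{KT}, namely Theorems 9.2--9.4, 10.2, 10.3, 10.5 and 10.6 there, are contained in Theorems \ref{main-sp}, \ref{main-su} and \ref{main-hyp} below; Remarks \ref{dict-sp} and \ref{dict-su} match the notation. The restrictions on $q^n$ and $m$ are not needed. Besides basic $\ell$-adic cohomology, we quote only the standard facts on classical groups and Weil representations listed in \S2. No earlier monodromy computation is used.

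Several ingredients are well known. The space $V$ and the Heisenberg group come from van der Geer and van der Vlugt \cite{GV}; for the pairing on $V$ see also \cite{El,Po}. Heisenberg and Weil representations are realized in the cohomology of such curves by Imai and Tsushima \cite{IT}. Abhyankar \cite{Ab1,Ab2} obtained unitary and symplectic Galois groups from closely related polynomials, by way of recognition theorems; his unitary equation is essentially the case $m=1$. Our use of tame characters follows Serre \cite[\S1]{Se}, and transvections coming from local Galois groups are used for linear groups in \cite[Appendix]{CH}. The closest recent work is that of Hayata and Tsushima \cite[\S3]{HT}, on a different family with group $\Sp_4(q)$. They argue in the opposite direction, deducing the Galois group of the root space from the monodromy theorem of \cite{KT1}. They then identify wild inertia with the Siegel unipotent radical, using a Newton polygon and the local Fourier transform.

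\section{Preliminaries on classical groups and Weil representations}
In the symplectic case put $F:=\F_q$ and $D:=2$. In the unitary case put $F:=\F_{q^2}$ and $D:=q+1$. Write $\bar c:=c^q$ for $c\in F$, and set
$$d:=n-m,\qquad A:=(q^n+1)/D,\qquad B:=(q^m+1)/D.$$
From $\gcd(n,m)=1$ we get
\begin{equation}\label{gcd}
\F_{q^d}\cap\F_{q^{2m}}=F,\qquad \gcd(q^d-1,q^m+1)=\gcd(q^n+1,q^m+1)=D.
\end{equation}

Let $V$ be an $F$-space with $q^{2n}$ elements, with a nondegenerate form $(\ ,\ )$ that is linear in the first variable and satisfies $(y,x)=-\overline{(x,y)}$. Its isometry group is $\Sp_{2n}(q)$, respectively $\GU_n(q)$. Let $L$ be the subgroup $\Sp_{2n}(q)$, respectively $\SU_n(q)$. The \emph{transvections} are the isometries
$$T_{w,c}:x\mapsto x+c(x,w)w,\qquad (w,w)=0,\quad c\in\F_q.$$
We use the following textbook facts, cf. \cite[Chapters 8 and 10]{Ta}. The group $L$ is quasisimple and is generated by the transvections. By Witt's theorem, $L$ and the full isometry group each have $D$ orbits on $V$. The group $\PSp_{2n}(q)\rtimes\Gal(\F_q/\F_p)$, respectively $\PGU_n(q)$, acts faithfully on $L/\ZB(L)$.

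Regard $V$ as a symplectic space of dimension $2nf$ over $\F_p$, with form $[v,w]:=\frac12\Tr_{F/\F_p}(v,w)$. The Heisenberg group $\Heis(V)$ is $V\times\F_p$ with the product
$$(v,z)(w,z')=(v+w,\,z+z'+\tfrac12[v,w]).$$
For each nontrivial character of its center, it has a unique irreducible representation $\eta$ with that central character. This $\eta$ is faithful of degree $q^n$, and there is a unique representation $\omega$ of $\Sp_{2nf}(p)$ on the same space with $\omega(g)\eta(v,z)\omega(g)^{-1}=\eta(gv,z)$; see \cite{Ge}. In particular, $\omega(g)$ is scalar only for $g=1$. The restriction of $\omega$ to $L$ is a \emph{total Weil representation}, and we identify $L$ with $\omega(L)$. The character formula \cite[Theorem 1A]{Th} gives, with dimensions and determinants taken over $\F_p$,
\begin{align}
\Tr\omega(g)&=\pm(\Gauss_{\F_p})^{\dim\Ker(g-1)}&&\text{for all }g,\label{char1}\\
\Tr\omega(g)&=\chi_{2,\F_p}\bigl((-1)^{nf}\det(g-1)\bigr)&&\text{if }\Ker(g-1)=0.\label{char2}
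\end{align}
In the unitary case, the total Weil representation of $\GU_n(q)$ is
\begin{equation}\label{zeta}
\zeta(g):={\det}_F(g)^{(q+1)/2}\,\omega(g),
\end{equation}
and its character is $g\mapsto(-1)^n(-q)^{\dim_F\Ker(g-1)}$; see \cite[\S\S3, 4]{Ge}.

The next lemma is standard too, but we prove it.

\begin{lem}\label{radical}
Let $W\subset V$ be a totally isotropic subspace with $0\ne W\neq W^\perp$. Let $U$ be the group of isometries that act trivially on $W$, $W^\perp/W$ and $V/W^\perp$, and let
$$\pi:U\to\Hom_F(W^\perp/W,W)$$
be the homomorphism induced by $g\mapsto g-1$.
\begin{enumerate}[\rm(i)]
\item If a subgroup $P\le U$ is mapped by $\pi$ onto $\Hom_F(W^\perp/W,W)$, then $P=U$.
\item For $v\notin W^\perp$, the group $U$ is transitive on the isotropic vectors in $v+W^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in W$ and $u\in W^\perp$, the map $N:x\mapsto(x,w)u+(x,u)w$ is skew-adjoint, with $N^2x=(u,u)(x,w)w$ and $N^3=0$. Hence $e_{w,u}:=1+N+\frac12N^2$ lies in $U$.

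\smallskip
(i) If $1+X\in U$, then $X$ lowers the flag $V\supset W^\perp\supset W\supset0$ by one step. So the commutator of $1+X$ and $1+Y$ in $U$ is $1+XY-YX$. In particular, the commutator of $e_{w,u}$ and $e_{w,u'}$ is $T_{w,c}$ with $c=(u',u)+\overline{(u',u)}$. Every $c\in\F_q$ occurs, because $W^\perp/W$ is nonzero and nondegenerate.

Let $Z:=\Ker(\pi)$ and $1+X\in Z$. Then $XW^\perp=0$, whence $XV\subseteq W$. So $Z$ is central in $U$. Moreover $(Xx,y)$ is a Hermitian form on $V/W^\perp$ (a symmetric one if $F=\F_q$). Diagonalizing it gives $Xx=\sum_ic_i(x,w_i)w_i$ with $w_i\in W$ and $c_i\in\F_q$, that is, $1+X=\prod_iT_{w_i,c_i}$. Thus $Z\le[U,U]$. As $U=PZ$ with $Z$ central, we get $Z\le[P,P]\le P$, and so $P=U$.

\smallskip
(ii) Suppose $v$ and $v'=v+u$ are isotropic, with $u\in W^\perp$. Choose $w\in W$ with $(v,w)=1$. Then $e_{w,u}v=v'+cw$ for some $c\in F$. This vector is isotropic, so $c=\bar c$ and $e_{w,u}v=T_{w,c}v'$.
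\end{proof}

\section{Root space generalities}
Let $a\ne0$ and $b$ be elements of an algebraically closed field containing $\Fbar$. Define
\begin{align*}
Q(x)&:=\tfrac12\bigl(ax^{q^n+1}+bx^{q^m+1}\bigr),\\
E(x)=E_{a,b}(x)&:=a^{q^n}x^{q^{2n}}+b^{q^n}x^{q^{n+m}}+b^{q^d}x^{q^d}+ax,\\
h_v(x)&:=\sum_{i=1}^n(avx^{q^n})^{1/q^i}+\sum_{i=1}^m(bvx^{q^m})^{1/q^i}.
\end{align*}
Note that $h_v(x)$ is a polynomial in $x$, and is $\F_q$-linear in each of $v$ and $x$. Telescoping gives
\begin{equation}\label{polar}
h_v(x)^q-h_v(x)=2\bigl(Q(x+v)-Q(x)-Q(v)\bigr)-xE(v)^{1/q^n}.
\end{equation}
The polynomial $E$ is separable and $F$-linear, so its roots form an $F$-space $V$ with $q^{2n}$ elements. Put $\langle v,w\rangle:=h_v(w)-h_w(v)$.

\begin{lem}\label{form}
\begin{enumerate}[\rm(i)]
\item There is a unique form $(\ ,\ )$ on $V$ as in \S2 with $\Tr_{F/\F_q}(v,w)=\langle v,w\rangle$. Every field automorphism $\sigma$ fixing $a$ and $b$ satisfies $(\sigma v,\sigma w)=\sigma\bigl((v,w)\bigr)$.
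\item In the unitary case there is an element $\Delta$ with $\Delta^{q^2-1}=-a^{1-q^n}$ such that ${\det}_F(\sigma|V)=\sigma(\Delta)/\Delta$ for every $\sigma$ fixing $a$, $b$ and the elements of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{polar}, the alternating form $\langle\ ,\ \rangle$ takes values in $\F_q$ on $V$. For $v\ne0$, the polynomial $\langle v,x\rangle^{q^n}$ has degree $q^{2n-1}$ in $x$, so it does not vanish on all of $V$. Hence the form is nondegenerate. For $c\in F$ we have $h_{cv}(w)=h_v(\bar cw)$, so $\langle cv,w\rangle=\langle v,\bar cw\rangle$. The required form is therefore the one defined by $\Tr_{F/\F_q}\bigl(c(v,w)\bigr)=\langle cv,w\rangle$ for all $c\in F$. These formulas commute with $\sigma$.

\smallskip
(ii) Take an $F$-basis $v_0,\dots,v_{n-1}$ of $V$, and let $\Delta:=\det(v_j^{q^{2i}})_{0\le i,j<n}\ne0$ be its Moore determinant. Then $\sigma(\Delta)={\det}_F(\sigma|V)\Delta$. Raising to the power $q^2$ shifts the rows. Rewriting the last row by means of $E(v_j)=0$ gives $\Delta^{q^2}=(-1)^na^{1-q^n}\Delta$, and $n$ is odd.
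\end{proof}

Let $S:=\G_m\times\A^1$ over $\F_p$, with coordinates $(a,b)$. The equation $E=0$ defines a finite \'etale cover of $S$. Taking $V$ to be its geometric generic fiber, we get from Lemma \ref{form}(i) a homomorphism
$$\rho:\pi_1(S)\to\Sp(V,[\ ,\ ])=\Sp_{2nf}(p).$$
It maps the subgroup $\pi_1(S\otimes F)$ into the isometry group of $(\ ,\ )$.

\section{Wild inertia and the Galois group}

\begin{thm}\label{galois}
The Galois group $G$ of $E_{1,t}$ over $\Fbar(t)$, acting on $V$, is $L$.
\end{thm}

\begin{proof}
By Lemma \ref{form} we have $G\le L$, since in the unitary case $\Delta$ is a constant. We place $V$ in an algebraic closure $\Omega$ of $K:=\Fbar((1/t))$, and extend the degree in $t$ to $\deg:\Omega\to\Q\cup\{-\infty\}$. Let $I:=\Aut(\Omega/K)$ be the inertia group at $\infty$, and let $P\le G$ be the image of its wild subgroup.

\smallskip
(i) \emph{The flag.} The Newton polygon of
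$$E_{1,t}(x)=x^{q^{2n}}+t^{q^n}x^{q^{n+m}}+t^{q^d}x^{q^d}+x$$
has a vertex at each of the four terms. Hence the nonzero roots have the degrees
$$s_1=-\frac{q^d}{q^d-1},\qquad s_2=-\frac1{q^m+1},\qquad s_3=\frac1{q^m(q^d-1)},$$
where $s_1<-1<s_2<0<s_3$, and the $I$-stable $F$-subspaces $V_i:=\{v\in V\mid\deg v\le s_i\}$ have $q^d$, $q^{n+m}$ and $q^{2n}$ elements. Put $V_0:=0$. For $v\in V_1$ and $w\in V_2$, every term of $h_v(w)$ and of $h_w(v)$ has negative degree. So the constant $\langle v,w\rangle$ is zero. Counting elements, we get $V_2=V_1^\perp$. Let $U$ and $\pi$ be as in Lemma \ref{radical}, for $W=V_1$.

\smallskip
(ii) \emph{Tame inertia.} For $\sigma\in I$, let $\theta_i(\sigma)\in\Fbar^\times$ be the residue of $\sigma(x)/x$, where $\deg x=s_i$. This is independent of $x$. Taking $x=t^{s_i}$, we see that $\theta_i$ is a character of the procyclic tame quotient of $I$, and that its order is the prime-to-$p$ part of the denominator of $s_i$. Thus $\theta_1,\theta_2,\theta_3$ have orders $q^d-1$, $q^m+1$, $q^d-1$. Their values generate, over $\F_p$, the fields $\F_{q^d}$, $\F_{q^{2m}}$, $\F_{q^d}$.

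Choose $v_i\in V_i\smallsetminus V_{i-1}$. Taking the residue of $v/v_i$ embeds $V_i/V_{i-1}$ in $\Fbar$. The embedding is $F$-linear, and turns the action of $\sigma$ into multiplication by $\theta_i(\sigma)$. Its image contains $1$, and so contains the field generated by the values of $\theta_i$. Counting again, we obtain identifications
$$V_1=\F_{q^d},\qquad V_2/V_1=\F_{q^{2m}},\qquad V/V_2=\F_{q^d},$$
with $I$ acting through $\theta_1,\theta_2,\theta_3$. In particular $P\le U$, and $I$ is transitive on the nonzero elements of $V/V_2$.

\smallskip
(iii) \emph{We have $\pi(P)\neq0$.} Let $v\in V_2\smallsetminus V_1$. The equation $E_{1,t}(v)=0$ can be written
$$v=-\bigl(v^{q^{n+m}}+t^{q^m}v^{q^{2m}}+tv\bigr)^{q^d}.$$
So $K(v)$ contains an element of degree $s_2/q^d$, a fraction whose denominator is divisible by $p$. Hence $K(v)/K$ is wildly ramified, and $P$ does not fix $v$.

\smallskip
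(iv) \emph{We have $P=U$.} By \eqref{gcd}, $M:=\F_{q^d}\otimes_F\F_{q^{2m}}$ is a field, the compositum of the two factors. It acts on $\Hom_F(V_2/V_1,V_1)$ through multiplication on the target and on the source, and makes it a one-dimensional $M$-space. Let $\sigma\in I$ map to a topological generator of the tame quotient, and put $\xi_i:=\theta_i(\sigma)$. Conjugation by $\sigma$ acts on this $M$-line as $\gamma:=\xi_1/\xi_2$, and it preserves the nonzero additive subgroup $\pi(P)$. By Lemma \ref{radical}(i), it is enough to show that $\F_p(\gamma)=M$. Since $M=\F_p(\xi_1,\xi_2)$, it is enough to show that $\xi_1\in\F_p(\gamma)$.

By \eqref{gcd}, the element $\gamma^{q^m+1}=\xi_1^{q^m+1}$ of $\F_{q^d}$ has order $(q^d-1)/D$. If $D<q^{d/2}+1$, this order exceeds $q^{d/2}-1$. The element then lies in no proper subfield of $\F_{q^d}$, and we are done. Otherwise we are in the unitary case with $d=2$. Then $M=\F_{q^{2m}}$, and $\gamma^{q^m+1}$ generates the group $\F_q^\times$. If $\F_p(\gamma)$ did not contain $\F_{q^2}$, it would have odd degree over $\F_q$, and so would lie in $\F_{q^m}$. The nonsquare $\gamma^{q^m+1}$ of $\F_q$ would then equal $\gamma^2$, which is impossible in an extension of odd degree.

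\smallskip
(v) \emph{Conclusion.} By (ii), (iv) and Lemma \ref{radical}(ii), $I$ is transitive on the isotropic vectors outside $V_2$. Now let $0\ne v\in V$. As $E_{1,t}$ is monic, the product of the $G$-conjugates of $v$ is a nonzero element of $\Fbar[t]$. So some conjugate has degree $\ge0$, that is, lies outside $V_2$. Hence $G$ is transitive on all nonzero isotropic vectors. It contains the transvections $T_{w,c}\in U$ with $w\in V_1$ and $c\in\F_q$, and $gT_{w,c}g^{-1}=T_{gw,c}$. So $G$ contains every transvection, and $G=L$.
\end{proof}

The curves in $S$ that concern us are the maps $\G_m\to S$ given by
\begin{equation}\label{curve}
u\mapsto(a,b)=(\epsilon u^i,\epsilon'u^j),\qquad \epsilon,\epsilon'\in\{\pm1\},\quad i,j\in\Z,\quad jA\neq iB.
\end{equation}
We keep the name $\rho$ for its pullback to such a curve.

\begin{cor}\label{monomial}
On a curve \eqref{curve}, $\rho(\pi_1^{\geo}(\G_m))$ contains $L$.
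\end{cor}

\begin{proof}
Write $u=s^{q^n+1}$, choose $c\in\Fbar(s)$ with $c^{q^n+1}=a$, and put $t:=b/c^{q^m+1}$. Then $E_{a,b}(x)=c^{q^n}E_{1,t}(cx)$, and $t$ is a constant multiple of $s^{D(jA-iB)}$. The extension $\Fbar(s)/\Fbar(t)$ is a cyclic extension followed by a purely inseparable one. By Theorem \ref{galois}, the Galois group of $E_{a,b}$ over $\Fbar(s)$ is thus isomorphic to a normal subgroup of $L$ with cyclic quotient, hence to $L$. Being a perfect group of isometries of order $|L|$, it equals $L$.
\end{proof}

\section{From the root space to the local system}
Fix a prime $\ell\ne p$. With $\mathrm{pr}:\A^1\times S\to S$ the projection, define
$$\sF:=R^1\mathrm{pr}_!\,\sL_{\psi(Q)}\otimes(-\Gauss_{\F_p})^{-\deg}.$$
Since $Q$ has constant degree $q^n+1$ prime to $p$, the sheaf $\sF$ is lisse of rank $q^n$, and the other $R^i\mathrm{pr}_!$ vanish \cite[3.7.2--3.7.3]{De}. By the trace formula and the Hasse--Davenport relation, its trace function is
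\begin{equation}\label{trace}
(a,b)\in S(k)\mapsto\frac1{\Gauss_k}\sum_{x\in k}\psi_k(Q(x)).
\end{equation}
As $Q$ is a polynomial in $x^D$, over $\F_p(\mu_D)$ we have $\sF=\bigoplus_\chi\sF_\chi$, where $\chi$ runs over the multiplicative characters of order dividing $D$, and $\sF_\chi$ has trace function
$$(a,b)\in S(k)\mapsto\frac1{\Gauss_k}\sum_{z\in k}\psi_k\bigl(\tfrac12(az^A+bz^B)\bigr)\chi(z).$$
Here characters are composed with the norm, and only the trivial one is nonzero at $0$. By the Euler--Poincar\'e formula, $\sF_\chi$ has rank $A-1$ for trivial $\chi$, and rank $A$ otherwise.

\begin{thm}\label{compare}
The representation of $\pi_1(S)$ given by $\sF$ is $\lambda\otimes(\omega\circ\rho)$, where $\lambda$ is the quadratic character whose value on the Frobenius at $(a,b)\in S(k)$ is $\chi_{2,k}\bigl((-1)^{nf}a\bigr)$.
\end{thm}

\begin{proof}
(i) Let $C$ be the curve $y^p-y=Q(x)$ over an algebraic closure $\overline K$ of $K:=\F_p(a,b)$. Up to the constant twist, the generic stalk of $\sF$ is the eigenspace in $H^1_c(C,\Ql)$ of a nontrivial character of the group $\F_p$ of translations of $y$. For $v\in V$, put $g_v:=\frac12\sum_{i=0}^{f-1}h_v^{p^i}$. By \eqref{polar} and the definition of the forms,
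$$g_v(x)^p-g_v(x)=Q(x+v)-Q(x)-Q(v),\qquad g_v(w)-g_w(v)=[v,w]\quad(w\in V).$$
In particular $g_v(v)^p-g_v(v)=2Q(v)$. These identities say that
$$(v,z):(x,y)\mapsto\bigl(x+v,\ y+g_v(x)+\tfrac12g_v(v)+z\bigr)$$
is an action of $\Heis(V)$ on $C$. The resulting action on the stalk has degree $q^n$ and a nontrivial central character, so it is the irreducible representation $\eta$. An element $\sigma\in\Aut(\overline K/K)$ conjugates the automorphism $(v,z)$ of $C$ into $(\sigma v,z)$. By Schur's lemma, $\sigma$ acts on the stalk as a scalar times $\omega(\rho(\sigma))$. Thus $\sF=\lambda\otimes(\omega\circ\rho)$ for some continuous character $\lambda$ of $\pi_1(S)$.

\smallskip
(ii) Let $\Frob$ be the Frobenius at $(a,b)\in S(k)$. By \eqref{polar}, the radical of the quadratic form $\Tr_{k/\F_p}Q$ on $k$ is the set of roots of $E_{a,b}$ in $k$. Its dimension over $\F_p$ is therefore $r:=\dim\Ker(\rho(\Frob)-1)$. Diagonalizing the form, and using $(\Gauss_{\F_p})^2=\pm p$, we see that \eqref{trace} equals $\pm(\Gauss_{\F_p})^r$. Now \eqref{char1} gives $\lambda(\Frob)=\pm1$, so $\lambda^2=1$ by Chebotarev. The ring $\F_p[a^{\pm1},b]$ is factorial, so by Kummer theory $\lambda$ is the character attached to the square root of a unit. That is, $\lambda(\Frob)=\chi_{2,k}(ca^e)$ for some fixed $c\in\F_p^\times$ and $e\in\{0,1\}$.

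\smallskip
(iii) It remains to check the formula for $k=\F_p$, $b=0$ and all $a\in\F_p^\times$. There \eqref{trace} equals $\chi_{2,\F_p}(2a)$. The root space is $\Ker(\phi^{2nf}+1)$, where $\phi(x)=x^p$. A nonzero polynomial in $\phi$ of degree less than $2nf$ has fewer than $q^{2n}$ zeros. So $\phi$ has characteristic polynomial $X^{2nf}+1$ on the root space, and so does $\phi^{-1}$. Hence $\det(\rho(\Frob)-1)=2$, and \eqref{char2} gives $\lambda(\Frob)=\chi_{2,\F_p}\bigl((-1)^{nf}a\bigr)$.
\end{proof}

\begin{cor}\label{summands}
The stalks of the $\sF_\chi$ are the irreducible constituents of $\omega|_L$, that is, irreducible Weil representations of $L$. They are pairwise nonisomorphic, and are stable under the full isometry group of $(\ ,\ )$.
\end{cor}

\begin{proof}
By Theorems \ref{galois} and \ref{compare}, these $D$ nonzero summands are $L$-stable. By \eqref{char1}, $|\Tr\omega|^2$ is the permutation character on $V$. So the commuting algebra of $L$ has dimension $D$, and so does that of the full isometry group. Both algebras are therefore spanned by the projections onto the summands.
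\end{proof}

From now on, $\sG=\sF(\epsilon u^i,\epsilon'u^j)$ denotes the pullback of $\sF$ to a curve \eqref{curve}, and similarly for $\sF_\chi$. We write $G_\geo$ for the geometric monodromy group of $\sG$, and $G_{\ari,k}$ for its arithmetic monodromy group over $k$. The sheaves $\sF(\pm1,\pm u)$ are lisse on $\A^1$, and have the same monodromy groups there as on $\G_m$. The local system of the Introduction is $\sF(1,u)$.

\section{Monodromy groups: the symplectic case}
Assume that $nm$ is even, so that $L=\Sp_{2n}(q)$.

\begin{thm}\label{main-sp}
Let $\sG=\sF(\epsilon u^i,\epsilon'u^j)$ be as in \eqref{curve}.
\begin{enumerate}[\rm(i)]
\item For a finite extension $k$ of $\F_q$,
$$G_\geo=C_\geo\times\Sp_{2n}(q),\qquad G_{\ari,k}=C_k\times\Sp_{2n}(q),$$
with $\Sp_{2n}(q)$ in a total Weil representation. If $i$ is even, then $C_\geo=1$, and $C_k$ is generated by the scalar $\chi_{2,k}\bigl((-1)^{nf}\epsilon\bigr)$. If $i$ is odd, then $C_\geo=C_k=\{\pm\Id\}$, and $\sG\otimes\sL_{\chi_2}$ has geometric monodromy group $\Sp_{2n}(q)$.
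\item The two summands of $\sG$ afford irreducible Weil representations of degrees $(q^n\pm1)/2$. For $k\supseteq\F_q$, both monodromy groups of the summand of even rank are $\Sp_{2n}(q)$. Those of the summand of odd rank are $C_\geo\times\PSp_{2n}(q)$ and $C_k\times\PSp_{2n}(q)$.
\item Let $k\subseteq\F_q$ and $e:=[\F_q:k]$. For $\sG$ and for each of its two summands, the arithmetic monodromy group over $k$ contains the one over $\F_q$ as a normal subgroup with cyclic quotient of order $e$. Modulo inner automorphisms, it induces the group of field automorphisms of order $e$.
\end{enumerate}
In particular, $\sF(1,u)$ has $G_\geo=\Sp_{2n}(q)$. For $k\supseteq\F_q$ its group $G_{\ari,k}$ is $\{\pm\Id\}\times\Sp_{2n}(q)$ if $n$ is odd and $\#k\equiv3\pmod4$, and is $\Sp_{2n}(q)$ otherwise.
\end{thm}

\begin{proof}
(i) By Lemma \ref{form} and Corollary \ref{monomial}, $\rho$ maps both $\pi_1^\geo(\G_m)$ and $\pi_1(\G_m/k)$ onto $L$. Since $L$ is perfect, the image of $(\lambda,\rho)$ is in each case the product of the image of $\lambda$ with $L$. The group $\omega(L)$ contains no scalar other than $\Id$. Now apply Theorem \ref{compare}, in which $\lambda$ becomes $\chi_2\bigl((-1)^{nf}\epsilon u^i\bigr)$.

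\smallskip
(ii) The first assertion is Corollary \ref{summands}. The central involution of $L$ acts by a sign on each summand. The two signs differ, because it is not scalar in $\omega$. The sign on the summand of odd rank is $+1$, because $L$ is perfect and so acts with determinant $1$. Now project the groups in (i) to the summands.

\smallskip
(iii) The subgroup is normal, with cyclic quotient of order dividing $e$. Let $\sigma\in\pi_1(\G_m/k)$. By Lemma \ref{form}(i), in a symplectic basis $\rho(\sigma)$ is an element of $L$ times the coordinatewise action of $\sigma|_{\F_q}$. By Theorem \ref{compare}, the image of $\sigma$ in any of the three groups acts on $L/\ZB(L)$ as $\rho(\sigma)$ does. So the group of outer automorphisms induced is $\Gal(\F_q/k)$, while the subgroup induces only inner ones. Hence the index is exactly $e$.
\end{proof}

\begin{rmk}\label{dict-sp}
Let the additive character of \cite[\S9]{KT} be our $\overline\psi$. The local system $\sW(\psi,n,m,q)$ there is then $\sF(1,u)$, and $\sW(n,m)$ is $\sF(1,-u)$ for even $n$ and $\sF(-u,1)$ for odd $n$.

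Put $(A',B'):=(A,B)$ for even $n$, and $(A',B'):=(B,A)$ for odd $n$, so that $A'$ is odd. The two hypergeometric summands of the sheaf $\sH(n,m)$ of \cite{KT} are defined by the trace functions
$$u\in k^\times\mapsto\frac1{\Gauss_k}\sum_{x^{A'}=uy^{B'}}\psi_k\bigl(\tfrac12(y-x)\bigr)\chi(y),\qquad\chi^2=1.$$
Choose $\alpha,\beta$ with $\alpha A'-\beta B'=1$ and $\beta$ even; then $\alpha$ is odd. The parametrization $(x,y)=(u^\alpha z^{B'},u^\beta z^{A'})$ shows that $\sH(n,m)$ is $\sF(u^\beta,-u^\alpha)$ for even $n$ and $\sF(-u^\alpha,u^\beta)$ for odd $n$. So Theorem \ref{main-sp} contains \cite[Theorems 9.1--9.4]{KT}.
\end{rmk}

\section{Monodromy groups: the unitary case}
Assume that $nm$ is odd, so that $L=\SU_n(q)$. In this section $k$ is an extension of $\F_{q^2}$ of finite degree $\delta$. Put $\bj:=\omega(-1_V)$. This involution is not in $L$, since $n$ is odd, and it acts by a sign on each $\sF_\chi$.

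Let $\varepsilon$ and $\kappa$ be the characters of $\pi_1(\G_m/\F_{q^2})$ whose values on the Frobenius at $u\in k^\times$ are $(-1)^\delta$ and $u^{(\#k-1)/(q+1)}$. Thus $\varepsilon$ is geometrically trivial, and the Kummer character $\kappa$ maps $\pi_1^\geo(\G_m)$ onto $\mu_{q+1}\subset F^\times$. By Lemma \ref{form}(ii), the (geometric) Frobenius at $(a,b)\in S(k)$ acts on $V$ with determinant $\Delta^{1-\#k}=(-1)^\delta a^{(\#k-1)/(q+1)}$. Also, $-1$ is a square in $k$. So on a curve \eqref{curve}, Theorem \ref{compare} and \eqref{zeta} give
\begin{equation}\label{unitary}
{\det}_F\circ\rho=\varepsilon\kappa^i,\qquad\lambda=\kappa^{i(q+1)/2},\qquad\sG=\varepsilon^{(q+1)/2}\otimes(\zeta\circ\rho).
\end{equation}

\begin{thm}\label{main-su}
Let $\sG=\sF(\epsilon u^i,\epsilon'u^j)$ be as in \eqref{curve}.
\begin{enumerate}[\rm(i)]
\item If $q+1$ divides $i$, for instance if $\sG=\sF(1,\pm u)$, then $G_\geo=\SU_n(q)$ in its total Weil representation, and $G_{\ari,k}=\langle\bj^\delta\rangle\times\SU_n(q)$.
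\item If $\gcd(i,q+1)=1$, then $G_\geo=\GU_n(q)$ in its total Weil representation $\zeta$. The group $G_{\ari,k}$ is $\{\pm\Id\}\times\GU_n(q)$ if $q\equiv1\pmod 4$ and $\delta$ is odd, and is $\GU_n(q)$ otherwise.
\item In both cases, the geometric monodromy groups of the $q+1$ summands of $\sG$ are the images of $G_\geo$ in its irreducible Weil representations, one of degree $A-1$ and $q$ of degree $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{monomial}, the geometric and arithmetic images of $\rho$ contain $L$, so they are determined by their determinants, which are given by \eqref{unitary}. In (i) these images are $L$ and $\langle(-1_V)^\delta\rangle\times L$, and $\lambda=1$. In (ii) both images are $\GU_n(q)$. By \eqref{unitary}, $G_{\ari,k}$ is then generated by $G_\geo=\zeta(\GU_n(q))$ and the scalar $(-1)^{\delta(q+1)/2}$. As $\zeta(g)$ is scalar only for $g=1$, the representation $\zeta$ is faithful and the product is direct. Part (iii) is Corollary \ref{summands}.
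\end{proof}

Finally, we twist the summands by different Kummer characters. Let $n_0$ be the largest divisor of $n$ all of whose prime factors divide $q+1$. For an odd prime $r\mid q+1$ and $s\ge1$, one has $\ord_r((-q)^s-1)=\ord_r(q+1)+\ord_r(s)$. As $A$ and $n$ are odd, it follows that
\begin{equation}\label{n0}
\gcd(A,n_0(q+1))=n_0,
\end{equation}
and that $k_0:=\F_{q^{2n_0}}$ is the smallest extension of $\F_{q^2}$ with a multiplicative character $\nu$ of order $n_0(q+1)$. Fix such a $\nu$; then $\nu^A$ has order $q+1$. Choose integers $\alpha,\beta$ with $\alpha A-\beta B=1$, and define, on $\G_m/k_0$,
$$\sH_j:=\sF_{\nu^{jA}}(-u^\beta,u^\alpha)\otimes\sL_{\nu^{j\beta}}\quad(0\le j\le q),\qquad\sH:=\bigoplus_{j=0}^q\sH_j.$$
Let $H_j$ and $H$ be their geometric monodromy groups.

\begin{thm}\label{main-hyp}
\begin{enumerate}[\rm(i)]
\item The groups $H/\ZB(H)$ and $H_j/\ZB(H_j)$ are all isomorphic to $\PGU_n(q)$.
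\item The derived group of $H$ is $\SU_n(q)$ in its total Weil representation, and the quotient is cyclic of order $n_0$. The derived group of $H_j$ is the image of $\SU_n(q)$ in an irreducible Weil representation, of degree $A-1$ if $j=0$ and $A$ otherwise, and the quotient is cyclic of order dividing $n_0$.
\item For $k\supseteq k_0$, the arithmetic monodromy group of $\sH$ is $\langle\bj\rangle\times H$ if $[k:k_0]$ is odd, and is $H$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma:=\pi_1^\geo(\G_m)$, and pull $\rho$ back to the curve $(-u^\beta,u^\alpha)$. By \eqref{unitary} and Corollary \ref{summands}, $\Gamma$ acts on $\sH_j$ by
$$\Phi_j=\mu^j\otimes(\zeta_j\circ\rho),$$
where $\mu$ is the character of $\sL_{\nu^\beta}$, and $\zeta=\bigoplus_j\zeta_j$ with each $\zeta_j$ irreducible on $L$. Put $\Phi:=\bigoplus_j\Phi_j$. Note that $\beta$ is prime to $A$, and hence to $n_0$.

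\smallskip
(i) The group $\rho(\Gamma)$ contains $L$, and its determinants are the $\beta$-th powers in $\mu_{q+1}$. The determinants of the scalars are the $n$-th powers. As $\gcd(\beta,n,q+1)=1$, the group $\rho(\Gamma)$ maps onto $\PGU_n(q)$. If $\rho(\sigma)$ is scalar, then $\Phi(\sigma)$ and the $\Phi_j(\sigma)$ are central. Conversely, if one of these is central, then $\rho(\sigma)$ acts trivially on $L/\ZB(L)$, and so is scalar.

\smallskip
(ii) For $r$ prime to $p$, let $\Gamma_r\lhd\Gamma$ correspond to the Kummer cover $[r]:u\mapsto u^r$. As $\Gamma/\Gamma_r$ is cyclic, $\rho(\Gamma_r)\supseteq L$. Both $\mu$ and ${\det}_F\circ\rho$ are trivial on $\Gamma_{n_0(q+1)}$, so $\Phi(\Gamma_{n_0(q+1)})=L$. Hence $L=[H,H]$, and $H/L$ is cyclic of order dividing $n_0(q+1)$. Next, the substitution $z\mapsto z/u^\beta$ in the trace functions gives
\begin{equation}\label{pullback}
[A]^\star\sH_j\cong\sF_{\nu^{jA}}(-1,u),\qquad[A]^\star\sH\cong\sF(-1,u).
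\end{equation}
By Theorem \ref{main-su}(i), $\Phi(\Gamma_A)$ is perfect, so it lies in $L$. Thus $|H/L|$ divides $A$ as well, and by \eqref{n0} it divides $n_0$.

Conversely, suppose $\Phi(\sigma)=1$. Then $\rho(\sigma)$ is a scalar in $\mu_{q+1}$ by the proof of (i), and $\Phi_1(\sigma)^{q+1}=1$ gives $\mu(\sigma)^{q+1}=1$. So $\mu^{q+1}$, which has order $n_0$, is a character of $H$. Hence $|H/L|=n_0$. Projecting to $H_j$ gives the remaining assertions.

\smallskip
(iii) The cover $[A]$ is geometrically connected. So the arithmetic monodromy group of $\sH$ is generated by $H$ and the arithmetic monodromy group of $[A]^\star\sH$. The latter is $\langle\bj^\delta\rangle\times L$, by \eqref{pullback} and Theorem \ref{main-su}(i). The involution $\bj$ commutes with $H$, and is not in $H$, because $\bj\notin L$ and $|H/L|$ is odd. Finally, $\delta=n_0[k:k_0]$ has the parity of $[k:k_0]$.
\end{proof}

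\begin{rmk}\label{dict-su}
Let the additive character of \cite[\S10]{KT} be $x\mapsto\psi(x/2)$; over $k\supseteq\F_{q^2}$ it has the same Gauss sum as $\psi$. The local system $\sW^{\,n,m}$ there is $\sF(1,-u)$, so Theorem \ref{main-su}(i) contains \cite[Theorem 10.2]{KT}. The hypergeometric sheaf $\sH^{n,m,j}$ there is defined by the trace function
$$u\in k^\times\mapsto\frac1{\Gauss_k}\sum_{x^A=uy^B}\psi_k\bigl(\tfrac12(x-y)\bigr)\nu^j(y).$$
Putting $(x,y)=(u^\alpha z^B,u^\beta z^A)$ shows that it is $\sH_j$. So Theorem \ref{main-hyp} gives \cite[Theorem 10.3]{KT}, and its case $n_0=1$ gives \cite[Theorem 10.5]{KT}. When $\gcd(m,q+1)=1$, the sheaves $\sW^{\,n,m}_{bis}$ and $\sH^{n,m}_{bis}$ there are $\sF(-u^{-1},1)$ and $\sF(-u^\beta,u^\alpha)$, with $\alpha$ chosen divisible by $q+1$. Then $\beta$ is prime to $q+1$, and parts (ii) and (iii) of Theorem \ref{main-su} give \cite[Theorem 10.6]{KT}.
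\end{rmk}

\end{document}
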